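\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\CO}{\mathbb C}
\newcommand{\RE}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gk}{\mathfrak k}
\newcommand{\gt}{\mathfrak t}
\newcommand{\gn}{\mathfrak n}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}

\begin{document}

\begin{center}
{\Large\bf Higher Cohomology Groups of K\"ahler Quotients\\[1ex]
for Non-proper Moment Maps}\\[2ex]
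Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small {\bf Abstract.}
Let a compact Lie group act holomorphically on a prequantized K\"ahler manifold, or on a K\"ahler space with rational singularities. We prove that quantization commutes with reduction in every cohomological degree, provided that no broken gradient trajectory of the norm square of the moment map escapes to infinity. The moment map need not be proper, the quotient may be singular and non-compact, and the complexified group need not act. On manifolds of finite topological type it suffices that the unbroken trajectories converge; an example shows that in general it does not. For circle actions, this convergence is equivalent to the local form of the statement, and it is automatic on manifolds of bounded geometry.}
\end{quote}

\section{Introduction}

Let $(X,\omega)$ be a K\"ahler manifold with a prequantum line bundle $L$, and let a compact Lie group $G$ act holomorphically on both, preserving the metrics. The action determines a moment map $\mu$ and a quotient $X_0=\mu^{-1}(0)/G$. The invariant holomorphic sections of $L$ near $\mu^{-1}(0)$ form a sheaf $\OO(L_0)$ on $X_0$. In its holomorphic form, the principle that quantization commutes with reduction asks for isomorphisms
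\begin{equation}\label{qr}
H^k(X,\OO(L))^G\cong H^k(X_0,\OO(L_0))\qquad(k\ge0).
\end{equation}

For compact $X$, the case $k=0$ is due to Guillemin and Sternberg \cite{GS} and, for singular quotients, to Sjamaar \cite{Sj}. After the Morse-type inequalities of Tian and Zhang \cite{TZ}, all degrees were treated by Teleman \cite{T}, Braverman \cite{Br1} and Zhang \cite{Z}. Teleman allows rational singularities. His method, extended by Halpern-Leistner \cite{HL}, also applies to quasi-projective varieties with an algebraic Kirwan--Ness stratification.

Outside algebraic geometry, Wu \cite{Wu} proved (\ref{qr}) for the action of a complex torus on a non-compact K\"ahler manifold. He assumed that one component of $\mu$ is proper and not surjective, that the fixed-point set has finitely many components, and that the compact torus acts freely on $\mu^{-1}(0)$. For general $G$ and proper $\mu$, the index version was proved by Ma and Zhang \cite{MZ} and by Paradan \cite{P}. Braverman \cite{Br2} obtained the equality of dimensions for a regularized cohomology when $X$ is complete, $\mu$ is proper and $|\mu|^2$ has compact critical set. In these four works $\mu$ is proper, so that $X_0$ is compact. This excludes even the circle acting on $\CO^2$ with weights $1$ and $-1$.

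In this paper we remove properness. We prove (\ref{qr}) whenever no broken trajectory of the downward gradient flow of $|\mu|^2$ escapes to infinity (Theorem~\ref{MAIN}). The group $G$ is any compact Lie group, $X$ may have rational singularities, and we assume neither completeness, nor regularity of the value $0$, nor an action of $G^\CO$. Both sides of (\ref{qr}) may be infinite dimensional. For an arbitrary moment map, we show that the obstruction to (\ref{qr}) is the invariant cohomology supported on the set of escaping points.

The natural hypothesis for constructing K\"ahler quotients is that $\mu$ be {\em admissible} \cite{Sj}, i.e., that each unbroken trajectory stay in a compact set. We settle whether it implies (\ref{qr}). It does if $X$ is a manifold with finitely generated homology, or if $G$ has rank one (Corollary~\ref{CASES}). It does not for a two-dimensional torus acting on a threefold, even when $k=0$ (Example~\ref{EX}). For circle actions, admissibility is necessary and sufficient for the local form of (\ref{qr}), and on a manifold of bounded geometry no hypothesis on $\mu$ is needed (Theorem~\ref{CIRCLE}).

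Our approach is to regard the invariant Dolbeault complex as a complex of sheaves on $X/G$. Its cohomology is locally constant along the flow, and the unstable set of each critical orbit outside $\mu^{-1}(0)$ contributes nothing. We argue one orbit at a time with compact supports, so the critical sets need not be compact and no Kirwan--Ness stratification is used. The count of weights behind the vanishing is that of \cite[\S2]{T}. The topological arguments are modelled on the Morse theory of sheaves \cite{KS} and on Conley's isolating blocks \cite{C}.

Section~2 sets up the notation and studies the flow. Section~3 proves the vanishing at critical orbits. Section~4 contains the results on quotients.

\section{The gradient flow of the moment map}

Let $X$ be a finite dimensional normal complex space, countable at infinity, and let $L\to X$ be a Hermitian holomorphic line bundle. We assume that for each local frame $e$, the function $-\log|e|^2$ extends to a smooth strictly plurisubharmonic function in a local embedding of $X$. It is a potential for the K\"ahler form $\omega$. Let $G$ act continuously by holomorphic automorphisms of $X$ and $L$, preserving the metric. We identify $\g$ with $\g^*$ by an invariant inner product. An eigenvalue $\ii\,a$ of $\xi\in\g$ is called a {\em weight} $a$.

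The action on sections defines $\mu\colon X\to\g$ by $\xi\cdot s=-\nabla_{\xi_X}s+\ii\,\bra\mu,\xi\ket s$. The map $\mu$ is smooth and equivariant, and $\operatorname{grad}\bra\mu,\xi\ket=J\xi_X$. At a zero of $\xi_X$, the weight of $\xi$ on the fiber of $L$ is $\bra\mu,\xi\ket$. If $X$ is singular, gradients and lengths are taken in the invariant K\"ahler manifolds $X-X_{\rm sing}$, $X_{\rm sing}-(X_{\rm sing})_{\rm sing},\dots$. Put
\[
f=\tfrac12|\mu|^2,\qquad u=-\operatorname{grad}f=-\textstyle\sum_j\bra\mu,e_j\ket J(e_j)_X,
\]
where $(e_j)$ is an orthonormal basis of $\g$. In a local embedding, the $(e_j)_X$ extend to holomorphic vector fields tangent to $X$, $X_{\rm sing},\dots$. So $u$ generates a local flow on $X$. It descends to $X/G$, and $uf=-|u|^2$. We identify subsets of $X/G$ with invariant subsets of $X$.

For $x\in X$, let $\beta=\mu(x)$ and let $K=G_\beta$ be its stabilizer. Let $\mu_K$ be the projection of $\mu$ to $\gk$, and let $\phi=\frac12|\mu_K|^2\le f$.

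\begin{lemma}\label{MODEL}
The orbit $Kx$ has a basis of $K$-invariant Stein neighborhoods. A small invariant neighborhood $U$ is equivariantly isomorphic to a closed analytic subset of an invariant open set in a unitary $K$-module $V$. This open set carries an invariant K\"ahler form and a moment map that restrict to $\omega$ and $\mu_K$.
\end{lemma}

\begin{proof}
Since $\mu$ is constant on $Kx$, this orbit is isotropic, hence totally real. In a local embedding of $X$, the squared distance to $Kx$ vanishes on $Kx$ together with its differential, and its Levi form is positive definite there. These properties survive patching by a partition of unity. So $Kx$ is the zero set of a strictly plurisubharmonic function $\rho\ge0$ defined near it. The sets $U_1=\{\rho<\eps\}$ are Stein for small $\eps$ \cite{N}. The open set $U=\bigcap_{g\in K}gU_1$ is also Stein, because the holomorphic hull in $U$ of an invariant compact set lies in all translates of its hull in $U_1$.

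The $K$-finite functions are dense in $\OO(U)$. After shrinking $U$, finitely many of them embed it equivariantly in some $V$. The Chern class of $L$ is torsion on the isotropic set $Kx$, so we may assume that a power $L^m$ has a frame $e$ on $U$. By Richberg's extension theorem \cite{R}, $-\frac1m\log|e|^2$ extends to a smooth strictly plurisubharmonic function near $Kx$ in $V$. Its average $\varphi$ over $K$ is a potential for the required form. The moment map $\xi\mapsto\frac12d\varphi(J\xi_V)$ differs from $\mu_K$ on $U$ by an equivariant locally constant function, which we add to it near $Kx$.
\end{proof}

For $y$ near $Gx$, let $b(y)$ be the point of the adjoint orbit $O=G\beta$ nearest to $\mu(y)$. The map $b$ is smooth and equivariant. If $b(y)=\beta$, then $y$ is near $Kx$ and $\mu(y)\in\gk$, so $f(y)=\phi(y)$ and $u(y)=-\operatorname{grad}\phi(y)$. On a manifold, the norm square of a moment map is real analytic in suitable local coordinates and so satisfies the \L ojasiewicz inequality; this is Duistermaat's argument \cite[\S2]{Le}. Applying it to $\phi$ on $V$ and using $G$-invariance, we get $\kappa>0$ and $0<\theta<1$ with
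\begin{equation}\label{loj}
|u|\ge\kappa\,|f-f(x)|^\theta\quad\mbox{near }Gx.
\end{equation}

By a {\em gradient system} we mean a locally compact metrizable space $M$ with a local flow and a continuous function $h$ such that:
\begin{itemize}
\item[(G1)] $h$ is strictly decreasing on non-constant trajectories and locally constant on the set of rest points;
\item[(G2)] for each $x\in M$ and each neighborhood $U$ of $x$, there are a neighborhood $U'$ of $x$ and $\delta>0$ such that any arc of a trajectory that meets $U'$, and on which $|h-h(x)|<\delta$, lies in $U$.
\end{itemize}
The pair $(X/G,f)$ is a gradient system. Indeed (\ref{loj}) gives (G1). For (G2), take a smooth invariant function $\chi$ equal to $1$ near $Gx$ and with small compact support. Then $|u\chi|\le C|u|\le C\kappa^{-1}|f-f(x)|^{-\theta}|uf|$, so $\chi$ varies by $O(\delta^{1-\theta})$ on the arc. For the same reason, if $h$ is the moment map of a circle action on a K\"ahler manifold $Y$, then $(Y/S^1,h)$ with the flow of $-\operatorname{grad}h$ is a gradient system, since $h$ is a Morse--Bott function.

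We note some consequences of (G1) and (G2). A half-trajectory with an accumulation point converges to it, and the limit is a rest point. A trajectory {\em issues from} its backward limit. For $c\in\RE$, let $r_c(y)$ be the point, if any, at which the closure of the trajectory of $y$ meets the level $\{h=c\}$. Then $r_c$ is defined near this level, because a trajectory passing near it is confined to a compact set with no rest points at other levels. It is continuous wherever it is defined, by (G2) at $r_c(y)$. If $C\subset\{h=c\}$ is compact, then by (G2) the set
\[
D(C,\eps)=r_c^{-1}(C)\cap\{|h-c|\le\eps\}
\]
lies in any given neighborhood of $C$ for small $\eps$, and so it is compact. Every non-constant trajectory through a point of this compact set with $h\le c$ goes on to cross the level $c-\eps$.

We write $S_{>t}=S\cap\{h>t\}$, and similarly $S_{\ge t}$. For a rest point $x$, let $W(x)$ be the union of $x$ and the trajectories issuing from $x$. For $t$ close to $h(x)$, the sets $W(x)_{\ge t}$ are compact, and they shrink to $x$ as $t\uparrow h(x)$.

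A {\em broken trajectory} from $y$ is a finite or infinite sequence $\gamma_0,\gamma_1,\dots$, where $\gamma_0$ is the forward trajectory of $y$ and $\gamma_{i+1}$ is a non-constant trajectory issuing from the forward limit of $\gamma_i$. It {\em escapes} if it lies in no compact set. Let $Z\subset X/G$ be the set of points from which some broken trajectory escapes. Clearly $Z\cap X_0=\emptyset$.

\begin{assump}\label{ESC}
The set $Z$ is empty.
\end{assump}

For rest points $x,x'$, write $x\to x'$ if a non-constant trajectory issues from $x$ and converges to $x'$. By (G1), $f$ takes finitely many values at the rest points in a compact set. Thus Assumption~\ref{ESC} says exactly that $\mu$ is admissible and that there is no infinite chain $x_1\to x_2\to\cdots$.

We call a set {\em saturated} if it contains the closure of the forward trajectory of each of its points, and the set $W(x)$ for each of its rest points $x$.

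\begin{lemma}\label{EXH}
The set $Z$ is closed, and its complement is the union of compact saturated sets $A_1,A_2,\dots$ with $A_n\subset\operatorname{int}A_{n+1}$.
\end{lemma}

\begin{proof}
Call a point {\em good} if it is interior to a compact saturated set, and {\em bad} otherwise. Compact saturated sets do not meet $Z$ and are stable under finite unions. So it suffices to show that bad points lie in $Z$.

Suppose the forward trajectory of a non-rest point $y$ converges to an interior point of a compact saturated set $A$. After some time, a compact neighborhood of $y$ without rest points has flowed into $A$. Adding its track to $A$ shows that $y$ is good.

Next let $x$ be a rest point at level $c$ such that all points of $W(x)-\{x\}$ are good. Choose a compact neighborhood $C$ of $x$ in its level, and $\eps$ such that $D(C,\eps)$ is compact. The compact set $W(x)\cap\{f=c-\eps\}$ is interior to a compact saturated set $A$. After shrinking $C$, we have $D(C,\eps)\cap\{f=c-\eps\}\subset A$. Then $A\cup D(C,\eps)$ is a compact saturated neighborhood of $x$, so $x$ is good.

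Hence the trajectory of a bad point either fails to converge, or converges to a rest point from which the trajectory of another bad point issues. Repeating this gives an escaping broken trajectory.
\end{proof}

Now let $(M,h)$ be any gradient system. Let $\FF$ be a bounded complex of sheaves of vector spaces on $M$ whose cohomology sheaves are locally constant along trajectories. A locally closed set $S$ is {\em null} if $H_c^*(S,\FF)=0$. We use the following standard facts \cite[Chapter II]{KS}. If two of the sets $S$, $S'$, $S-S'$ are null, with $S'$ open in $S$, so is the third. An increasing union of null open subsets is null. If all fibers of a continuous map from $S$ to a locally compact space are null, so is $S$. Finally, the cohomology of a decreasing intersection of compact sets is the direct limit of their cohomologies.

A half-open arc of a trajectory is null. Applying the fiber criterion to $r_t$, we obtain:
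\begin{itemize}
\item[$(*)$] if every trajectory that meets $S$ crosses a fixed level $\{h=t\}$ and meets $S$ in a half-open arc, then $S$ is null.
\end{itemize}

A rest point $x$ is {\em negligible} if, for each compact neighborhood $B$ of $x$, the restriction
\begin{equation}\label{negl}
H_c^*(B_{>t},\FF)\to H_c^*(W(x)_{>t},\FF)
\end{equation}
is zero for all $t<h(x)$ close enough to $h(x)$. A {\em block} is a locally closed, relatively compact set $S$ such that:
\begin{itemize}
\item[(B1)] if $x\in S$ is a rest point, then $W(x)_{>t}\subset S$ for some $t<h(x)$;
\item[(B2)] a non-constant trajectory that meets $S$ either lies in $S$ exactly during a time interval $[s_0,s_1)$ with $s_0$ finite, or issues from a point of $S$ and lies in $S$ exactly during a time interval $(-\infty,s_1)$. Here $s_1\le\infty$.
\end{itemize}

\begin{lemma}\label{BLOCK}
A block whose rest points are all negligible is null.
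\end{lemma}

\begin{proof}
We first show that if $x$ is negligible and $c=h(x)$, then $W(x)_{>c-\eps}$ is null for small $\eps$. Let $C_j$ be compact neighborhoods of $x$ in its level, decreasing to $x$, with $D(C_1,\eps)$ compact. The sets $B^j=D(C_j,\eps)\cap\{h\le c+1/j\}$ are compact neighborhoods of $x$ that decrease to $W(x)_{\ge c-\eps}$. By $(*)$, the parts of $B^j$ and of $W(x)$ where $c-\eps<h\le t$ are null for $t<c$. So for $B=B^j$ the map (\ref{negl}) does not depend on $t\in[c-\eps,c)$, and it vanishes for $t=c-\eps$. Its direct limit over $j$ is an isomorphism, so its target is zero.

Let $S$ be the block. Let $c$ be the infimum of those $t$ such that $S_{>s}$ is null for all $s\ge t$. We must show that $c=-\infty$. Otherwise $S_{>c}$ is null, being an increasing union of null open sets. For $t<c$ close to $c$, the set $S'=S\cap\{t<h\le c\}$ lies in some compact $D(C,\eps)$ with $c-\eps<t$. Consider the fiber of $r_c|_{S'}$ over a point $x$. If $x$ is not a rest point belonging to $S$, the fiber is null by (B2) and $(*)$. If it is, the fiber is $S\cap W(x)_{>t}$. By (B1) and the first paragraph, this set has a null open subset $W(x)_{>t'}$, and the remainder is null by (B2) and $(*)$. Hence $S'$ is null. So $S_{>t}$ is null for all $t<c$ close to $c$, a contradiction.
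\end{proof}

\section{The invariant Dolbeault complex along the flow}

Let $E$ be an equivariant holomorphic vector bundle on a complex $G$-manifold $Y$. The smooth invariant $(0,*)$-forms with values in $E$ make up a complex $\cA_G(E)$ of fine sheaves on $Y/G$. Its cohomology on an invariant open set $U$ is $H^*(U,\OO(E))^G$.

This follows by averaging, though some care is needed because the space $B$ of exact forms may not be closed. Give $B$ its Fr\'echet topology as a quotient of the forms of one degree less. If the class of $\alpha$ is invariant, then $g\mapsto(g\alpha-\alpha,g)$ is a homomorphism $G\to B\rtimes G$ of Polish groups with closed graph. It is therefore continuous, and the average of $g\alpha-\alpha$ lies in $B$. The same argument applies to the mapping cones that compute cohomology with supports.

\begin{lemma}\label{TRANS}
Let $\pi\colon Y\to X'$ be a proper equivariant holomorphic map, for example the identity, and let $\xi=\sum_j\xi_je_j\colon X'\to\g$ be smooth and equivariant. Then the cohomology sheaves of $\pi_*\cA_G(E)$ are locally constant along the trajectories of $-\sum_j\xi_jJ(e_j)_{X'}$ in $X'/G$.
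\end{lemma}

\begin{proof}
Put $\xi_Y=\sum_j(\xi_j\circ\pi)(e_j)_Y$. The flow $\Phi_s$ of $-J\xi_Y$ covers the flow on $X'$ and, by properness, exists for the same times. Let $Q$ be the contraction with $2\ii\,\xi_Y^{0,1}=\ii\,\xi_Y-J\xi_Y$, and let $\mathcal L_j$ be the Lie derivative along $(e_j)_Y$. The operator
\[
R=\db Q+Q\db-\ii\,\textstyle\sum_j(\xi_j\circ\pi)\mathcal L_j
\]
commutes with $G$ and satisfies $R(\chi\alpha)=-((J\xi_Y)\chi)\alpha+\chi R\alpha$ for functions $\chi$. So $\partial_s\alpha_s=R\alpha_s$ is a linear ordinary differential equation along the trajectories. Solving it gives equivariant isomorphisms $P_s$ from forms on $\Phi_s(U)$ to forms on $U$.

On invariant forms, $R=\db Q+Q\db$. By uniqueness of solutions, $P_s$ commutes with $\db$ on such forms. Thus the $P_s$ identify the stalks of the cohomology sheaves along a trajectory. If $\alpha$ is invariant and closed, then
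\[
P_s\alpha-\alpha=\db\int_0^sQP_{s'}\alpha\,ds'
\]
near the points whose trajectory stays in the domain of $\alpha$ up to time $s$. Hence local sections are locally constant under these identifications.
\end{proof}

\begin{lemma}\label{LOCAL}
Let $S^1$ act on a K\"ahler manifold $Y$ with moment map $h$. Let $y$ be a fixed point and $\nu(y)$ the sum of the positive weights on $T_yY$. If all weights on $E_y$ exceed $-\nu(y)$, then $y$ is negligible for $\cA_{S^1}(E)$ in the gradient system $(Y/S^1,h)$.
\end{lemma}

\begin{proof}
Linearize the action on $Y$ and $E$ near $y$. We get coordinates $(z,w)$, where the $z$-space $\CO^d$ is the sum of the positive weight spaces of $T_yY$. For $t$ close to $h(y)$, the set $W(y)_{>t}$ is a neighborhood of $0$ in $\CO^d\times\{0\}$. Let $P$ be a small open polydisc in it. Then $W(y)_{>t}-P$ is null by $(*)$, and it suffices to show that $P$ is null.

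For $I\subset\{1,\dots,d\}$, let $P_I\subset\bar P$ be the product of the boundary circles for $j\in I$ and the closed discs for $j\notin I$. The constant sheaves on the $P_I$ resolve the extension by zero of the constant sheaf on $P$. Each $P_I$ has a basis of invariant Stein neighborhoods in $Y$. So the compactly supported cohomology of $P/S^1$ is computed by the complex $\bigoplus_I\Gamma(P_I,\OO_Y(E))^{S^1}$, graded by $|I|$.

Split each Laurent series according to the set $I'\subset I$ of indices at which the exponent of $z_j$ is negative. The summand labeled by $I'$ is the same space for all $I\supset I'$, so these summands form an acyclic complex unless $I'=\{1,\dots,d\}$. In that last case, a monomial $z^aw^be$, with $e\in E_y$ a weight vector, has weight at least $\nu(y)$ plus the weight of $e$. This is positive, so there are no invariants.
\end{proof}

Let $\pi\colon Y\to X$ be the canonical resolution of singularities \cite{BM}. Over each relatively compact invariant open set $U$, it is a finite sequence of blow-ups with invariant centers. Hence $G$ acts on $Y$. Twisting a high power of $\pi^*L$ by exceptional divisors gives a positive equivariant line bundle on $\pi^{-1}(U)$, and with it an invariant K\"ahler form that has a moment map. From now on
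\[
\FF=\pi_*\cA_G(\pi^*L).
\]
By Lemma~\ref{TRANS} with $\xi=\mu$, the results of section~2 apply to $\FF$ on $(X/G,f)$.

\begin{thm}\label{VANISH}
Every rest point of $X/G$ outside $X_0$ is negligible for $\FF$.
\end{thm}

\begin{proof}
Let $x\in X$ with $\beta=\mu(x)\ne0$ and $\beta_X(x)=0$, and put $c=f(x)$. We use $K$, $\phi$, $U\subset V$, $O$ and $b$ from section~2. Since $O$ is transversal to $\gk$ at $\beta$, we can fix $\eps>0$ such that $\beta$ is the only point of $O\cap\gk$ within distance $\eps$ of $\beta$. Let $X'$ be a $G$-invariant open neighborhood of $Gx$ on which $|\mu-b|<\eps$. We may assume that $U$ is relatively compact in $X'\cap\{|\mu-\beta|<\eps\}$.

1. We first choose a circle. The closure $T$ of $\exp\RE\beta$ is a central torus of $K$ that fixes $Kx$. Write $V=V_+\oplus V_0\oplus V_-$ according to the signs of the weights of $\beta$, so that $Kx\subset V_0=V^T$. For $z=z_++z_0+z_-$, put $z'=z_++z_-$. If $\eta\in\gk$, the function $\bra\mu_K,\eta\ket$ is $T$-invariant, so its derivatives in the directions of $V_+\oplus V_-$ vanish on $V_0$. Therefore, near $Kx$,
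\[
\bra\eta_V,\zeta_V\ket=d\bra\mu_K,\eta\ket(J\zeta_V)=O(|\eta|\,|\zeta|\,|z'|^2)\qquad(\eta\in\gk,\ \zeta\in\gt).
\]
On the other hand, $|\beta_V|^2\ge\kappa|z'|^2$ for some $\kappa>0$. Hence $\bra\eta_V,\zeta_V\ket>0$ if $z'\ne0$ and $\eta,\zeta$ are close to $\beta$.

Choose $v\in\gt$ close to $\beta$ that generates a circle $S^1$. We may assume that its weights on $V$ and $\g_\CO$ have the same signs as those of $\beta$. Take $\eta=\mu_K(z)$ and $\zeta=v$ above. After shrinking $U$, we find that $\phi$ strictly decreases along the non-constant trajectories of $-Jv_V$ in $U$, and that $\bra\mu,v\ket>0$ on $U$. This flow expands $z_+$, contracts $z_-$ and fixes $z_0$.

2. Next we estimate the weights. Let $\gn\subset\g_\CO$ be the sum of the positive weight spaces, and let $\sigma$ be the sum of the weights of $v$ on $\gn$. For $w=\xi+\ii\,\eta\in\g_\CO$, put $w_X=\xi_X+J\eta_X$. If $w\ne0$ has weight $a>0$ under $\beta$, then $[\xi,\beta]=a\eta$, and at $x$ we have
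\[
|w_X|^2-|\bar w_X|^2=4\bra\xi_X,J\eta_X\ket=4\bra[\xi,\beta],\eta\ket=4a|\eta|^2>0.
\]
The map $w\mapsto w_X(x)$ preserves weights, so it is injective on $\gn$. After shrinking $U$, the same injectivity holds at all points of $U$, hence also for $w\mapsto w_Y(y)$ with $y\in\pi^{-1}(U)$. If such a point $y$ is fixed by $S^1$, it follows that $\nu(y)\ge\sigma$. The weights of $v$ on the fiber at $y$ of
\[
E_j=\pi^*L\otimes{\textstyle\bigwedge^j}(\g/\gk)_\CO^*
\]
are at least $\bra\mu(\pi(y)),v\ket-\sigma>-\nu(y)$. By Lemma~\ref{LOCAL}, all rest points of the gradient system $\pi^{-1}(U)/S^1$, whose flow is that of $-Jv_Y$, are negligible for $\cA_{S^1}(E_j)$.

3. We now construct a block. For small $\eps_1,\eps_2>0$, the set
\[
N=\{z\in U\mid |z_+|\le\eps_1,\ |z_-|\le\eps_2,\ \operatorname{dist}(z_0,Kx)\le\eps_2\}
\]
is a compact $K$-invariant neighborhood of $Kx$, as small as we wish. By step~1, $\phi<c$ where $|z_+|=\eps_1$, $z_-=0$ and $z_0\in Kx$. Taking $\eps_2$ small relative to $\eps_1$, we get $t_0<c$ with $\phi\le t_0$ on $N\cap\{|z_+|=\eps_1\}$.

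For $t_0<t<c$, we claim that $S=\pi^{-1}(N\cap\{\phi>t\})/S^1$ is a block. Since $|z_\pm|$ and $\phi$ are monotone, each trajectory meets $S$ in an interval. This interval is open on the right because $|z_+|<\eps_1$ on $S$. If $z_-\ne0$, it has a first point, where $|z_-|=\eps_2$. If $z_-=0$, the backward trajectory stays in $S$ and converges to a point over $z_0$, which lies in $S$. This proves (B2). If $y\in S$ is a rest point, then $\pi(W(y))\subset\pi(y)+V_+$, which gives (B1).

By Lemma~\ref{BLOCK}, $S$ is null for $\cA_{S^1}(E_j)$. Averaging exhibits $\cA_K(E_j)$ as a direct summand of the direct image of $\cA_{S^1}(E_j)$ on $Y/K$. So
\begin{equation}\label{nullK}
H_c^*\bigl((N\cap\{\phi>t\})/K,\ \pi_*\cA_K(E_j)\bigr)=0\qquad\mbox{for all }j.
\end{equation}

4. Finally, we pass from $K$ to $G$. Consider the $\pi^*L$-valued forms on $Y\times O$ modulo the ideal generated by the $(1,0)$-forms on $Y$, with differential $\db_Y+d_O$. The $G$-invariant ones define a complex $\cC$ of fine sheaves on $(X\times O)/G=X/K$. When it is filtered by the degree along $O$, its graded pieces are $\pi_*\cA_K(E_j)[-j]$. By (\ref{nullK}), $(N\cap\{\phi>t\})/K$ is null for $\cC$.

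Let $p\colon X/K\to X/G$ be the projection and put
\[
\Omega_t=\{z\in X'\mid|\mu(z)-\beta|<\eps,\ \phi(z)>t\}/K.
\]
Viewed as an invariant open subset of $X\times O$, it lies over $X'_{>t}=X'\cap\{f>t\}$ and contains the graph of $b|_{X'_{>t}}$. The orbit $O$ has even dimension $d$ and an invariant orientation. Averaging a Thom form of the graph of $b\circ\pi$, we obtain a closed invariant $d$-form $\tau$ on $\pi^{-1}(X'_{>t})\times O$, supported over $\Omega_t$, with integral $1$ on each copy of $O$. Multiplication by $\tau$ and integration over $O$ are morphisms of complexes
\[
\FF\to p_*(\cC_{\Omega_t})[d]\to\FF\qquad\mbox{on }X'_{>t}/G,
\]
whose composition is the identity. Here $\cC_{\Omega_t}$ is the extension by zero of $\cC|_{\Omega_t}$. By proper base change, for compact $B\subset X'/G$ we get injections
\begin{equation}\label{inj}
H_c^k(B_{>t},\FF)\hookrightarrow H_c^{k+d}(p^{-1}(B)\cap\Omega_t,\cC),
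\end{equation}
compatible with restriction to smaller compact sets.

Let $B\subset X'/G$ be a compact neighborhood of $Gx$, and choose $N$ with $N/K\subset p^{-1}(B)$. Write $W=W(Gx)$. As $t\uparrow c$, the compact sets $p^{-1}(W_{\ge t})\cap\{|\mu-\beta|\le\eps,\ \phi\ge t\}$ decrease to the single point $Kx$, by the choice of $\eps$. So for $t$ close to $c$ we have closed inclusions
\[
p^{-1}(W_{\ge t})\cap\Omega_t\ \subset\ (N\cap\{\phi>t\})/K\ \subset\ p^{-1}(B)\cap\Omega_t.
\]
The middle set is null for $\cC$, so restriction from the right-hand set to the left-hand one is zero. By (\ref{inj}), the map (\ref{negl}) is zero.
\end{proof}

\section{Applications to the cohomology groups of the quotient}

Recall that $\OO(L_0)$ is the restriction to $X_0$ of the sheaf on $X/G$ of invariant holomorphic sections of $L$. The same construction with functions gives the usual structure sheaf of the K\"ahler quotient \cite{HHL,Sj}. If $X$ is smooth and $G$ acts freely on $\mu^{-1}(0)$, then $\OO(L_0)$ is the sheaf of sections of the prequantum line bundle of $X_0$. We say that $X$ has rational singularities if $R^i\pi_*\OO_Y=0$ for $i>0$; this includes all manifolds.

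\begin{thm}\label{MAIN}
Let $X$, $L$ and $G$ be as in section~2, and suppose that $X$ has rational singularities.\\
1. With no hypothesis on $\mu$, restriction gives isomorphisms
\begin{equation}\label{offZ}
H^k(X-Z,\OO(L))^G\cong H^k(X_0,\OO(L_0))\qquad(k\ge0).
\end{equation}
Consequently there is an exact sequence
\begin{multline}\label{les}
\cdots\to H^k_Z(X,\OO(L))^G\to H^k(X,\OO(L))^G\\
\to H^k(X_0,\OO(L_0))\to H_Z^{k+1}(X,\OO(L))^G\to\cdots.
\end{multline}
2. Under Assumption~\ref{ESC}, the restriction map $H^k(X,\OO(L))^G\to H^k(X_0,\OO(L_0))$ is an isomorphism for every $k\ge0$.
\end{thm}

\begin{proof}
1. Since the singularities are rational, $H^k(U/G,\FF)=H^k(U,\OO(L))^G$ for each invariant open set $U\subset X$. By Lemma~\ref{MODEL} with $\beta=0$, every orbit in $\mu^{-1}(0)$ has a basis of invariant Stein neighborhoods. So $\FF|_{X_0}$ is a resolution of $\OO(L_0)$. This defines the restriction maps.

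Let $A_n$ be the sets of Lemma~\ref{EXH}. A non-constant trajectory that meets $A_n$ stays in it afterwards. It either has a first point in $A_n$ or issues from a point of $A_n$, and $f>0$ along it. Also $W(x)\subset A_n$ for each rest point $x\in A_n$. Thus $(A_n)_{>0}$ is a block, and it is null by Theorem~\ref{VANISH} and Lemma~\ref{BLOCK}.

Let $\FF'$ be the extension by zero of $\FF|_{\{f>0\}}$. We have shown that $H^*(A_n,\FF')=0$ for all $n$. The Mittag-Leffler argument \cite[\S2.7]{KS} then gives $H^*((X-Z)/G,\FF')=0$. Now (\ref{offZ}) follows from the exact sequence $0\to\FF'\to\FF\to\FF|_{X_0}\to0$. Substituting it in the exact sequence for cohomology with supports in $Z$ gives (\ref{les}).

2. This is the case $Z=\emptyset$.
\end{proof}

\begin{rmk}
1. The coefficient bundle entered only through the positivity of its weights, in step~2 of the proof of Theorem~\ref{VANISH}. So Theorem~\ref{MAIN} holds with coefficients in any equivariant holomorphic vector bundle $E$ such that $\mu(x)$ has positive weights on $E_x$ at each critical point $x$ of $f$ with $\mu(x)\ne0$. Compare \cite{TZ,T}.\\
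2. Some restriction on the singularities is needed even for projective $X$ \cite[Remark~2.13]{T}.
\end{rmk}

From now on, (\ref{qr}) means that the restriction map is an isomorphism in all degrees.

\begin{cor}\label{CASES}
Let $X$ have rational singularities. Then (\ref{qr}) holds in each of the following cases.\\
1. There is an invariant holomorphic map from $X$ to a complex space such that $\mu$ is proper on each fiber.\\
2. The moment map is admissible, and a maximal torus of $G$ has finitely many isotropy algebras in $X$. The latter holds if $G$ has rank one, or if $X$ is a manifold with $H_*(X,\ZZ)$ finitely generated.
\end{cor}

\begin{proof}
We check Assumption~\ref{ESC}.

1. An invariant holomorphic map is constant along the flow. So a broken trajectory stays in one fiber, and $|\mu|$ is bounded on it.

2. Let $\gt$ be the Lie algebra of the maximal torus. Each critical orbit of $f$ contains a point $x$ with $\mu(x)\in\gt$. Then $\mu(x)$ lies in the isotropy algebra $\gt_x$, and it represents the weight of $\gt_x$ on $L_x$. Hence these values of $\mu$ lie in a finite union of lattices. So $f$ has finitely many critical values below any bound, and there is no infinite chain. The last assertion is Mann's theorem \cite{M}: a compact Lie group acting on an orientable manifold with finitely generated integral homology has finitely many orbit types.
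\end{proof}

Part~1 with a constant map contains \cite[Corollary~3.3]{Wu}, since the assumption there makes $\mu$ proper. It also applies to every closed invariant analytic subspace of $\CO^n\times\mathbb P^N$ with rational singularities, for a unitary linear action and the standard forms. Here one takes the map given by homogeneous generators of the invariant polynomials on $\CO^n$. These have no common zero with the quadratic moment map on the unit sphere \cite{KN}, so $|\mu|$ grows quadratically on each fiber.

We now turn to circle actions. Twisting $L$ by a character shifts $\mu$ by an integer $\lambda$. We write $X_\lambda$ and $\OO(L_\lambda)$ for the quotient at level $\lambda$ and its sheaf, and use the subscript $\lambda$ for weight spaces.

\begin{thm}\label{CIRCLE}
Let $G=S^1$ act effectively on a connected prequantized K\"ahler manifold $X$.\\
1. The isomorphisms (\ref{qr}) hold for all saturated invariant open subsets of $X$ if and only if $\mu$ is admissible.\\
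2. If $X$ is complete, with bounded sectional curvature and positive injectivity radius, then
\[
H^k(X,\OO(L))_\lambda\cong H^k(X_\lambda,\OO(L_\lambda))\qquad\mbox{for all }k\ge0,\ \lambda\in\ZZ.
\]
\end{thm}

\begin{proof}
1. Admissibility passes to saturated open subsets, so it is sufficient by Corollary~\ref{CASES}.2.

Conversely, let $\gamma\colon[0,s_1)\to X/G$ be a maximal forward trajectory that does not converge. Then it has no accumulation point. So the open arc $S=\gamma((0,s_1))$ is closed in $U=\{f<f(\gamma(0))\}\subset X/G$. Both $U$ and $U-S$ are saturated and contain $X_0$. If (\ref{qr}) holds for both, then $H_S^*(U,\FF)=0$. We show that this is false.

Let $n=\dim_\CO X$ and let $\Gamma$ be the finite stabilizer along $\gamma$. Near an orbit in $S$, the manifold $X$ is $A\times_\Gamma\Delta$, where $A\subset\CO^\times$ is an annulus around $S^1$ and $\Delta\subset\CO^{n-1}$ is a ball with a linear action of $\Gamma$. The bundle $L$ is induced from $\Delta$. Thus $X/G$ is locally $I\times(\Delta/\Gamma)$ for an interval $I$, with $S=I\times\{0\}$, and $\FF$ resolves the inverse image of the sheaf $\OO_\Delta(L)^\Gamma$ on $\Delta/\Gamma$. Hence $R\Gamma_S\FF$ is a locally constant sheaf on $S$, placed in degree $n-1$, with stalk $H^{n-1}_{\{0\}}(\Delta,\OO(L))^\Gamma$.

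Since $G$ acts effectively, $\Gamma$ acts faithfully on $\Delta$. So each of its characters occurs among the Laurent monomials with all exponents negative, and the stalk is non-zero. As $S$ is an interval, $H_S^{n-1}(U,\FF)\ne0$.

2. Let $\xi$ be the generator of period $2\pi$, and regard $\mu$ as the real function $\bra\mu,\xi\ket$. It takes integer values at fixed points. We claim that there is a constant $C$ with
\begin{equation}\label{unif}
\operatorname{dist}(\mu(y),\ZZ)\le C\,|\xi_X(y)|^2\qquad(y\in X).
\end{equation}
Only points where $|\xi_X(y)|$ is small need attention. The orbit of such a point has length at most $2\pi|\xi_X(y)|$. By the bounds on the geometry, it has a unique center of mass $y_0$ \cite{Ka}, which is a fixed point at distance $O(|\xi_X(y)|)$ from $y$. Along the short geodesic from $y_0$ to $y$, the field $\xi_X$ is a Jacobi field vanishing at $y_0$, so its length increases by Rauch's comparison theorem. Since $|d\mu|=|\xi_X|$, we get $|\mu(y)-\mu(y_0)|=O(|\xi_X(y)|^2)$, which proves (\ref{unif}).

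On a forward trajectory, $\mu$ is monotone and bounded. By (\ref{unif}), the length of the trajectory is
\[
\int\frac{|d\mu|}{|\xi_X|}\le\sqrt C\int\operatorname{dist}(\mu,\ZZ)^{-1/2}\,|d\mu|<\infty.
\]
By completeness the trajectory converges. The same holds for $\mu-\lambda$, and Corollary~\ref{CASES}.2 applies.
\end{proof}

In rank two, the condition on chains cannot be dropped from Assumption~\ref{ESC}.

\begin{ex}\label{EX}
We use the $\CO^\times$-bundle on which the theta series of the Tate curve is defined. On $(\CO^\times)^3$ with coordinates $(s,z,q)$, put $w_k=s\,z^kq^{k(k-1)/2}$ for $k\in\ZZ$. Let $X$ be the toric threefold whose fan consists of the cones spanned by $\nu_{n-1}$ and $\nu_n$ and their faces, where $\nu_n=(n(n+1)/2,-n,1)$, $n\in\ZZ$. Along the divisor $D_n$ corresponding to $\nu_n$, the function $w_k$ has order $(k-n)(k-n-1)/2\ge0$. Thus each $w_k$ is holomorphic on $X$. The sets $U_k=\{w_k\ne0\}$ cover $X$ and have coordinates $(w_{k-1},w_k,w_{k+1})\in\CO\times\CO^\times\times\CO$. The pair $(w_n,w_{n+1})$ identifies $D_n$ with $\CO^2-\{0\}$, and the other $w_k$ vanish on $D_n$.

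Let $G=S^1\times S^1$ act so that the functions $s,z,q$ have weights $(1,0)$, $(0,1)$, $(1,0)$. Then $w_k$ has weight $p_k=(1+k(k-1)/2,\,k)$. The series $\varphi=\sum_k\exp(-|k|^3)|w_k|^2$ converges to a smooth strictly plurisubharmonic function. Let $L$ be trivial, with a frame $e$ of weight $-p_0$ such that $|e|^2=\exp(-\varphi)$. Then
\[
\mu=-p_0+\sum_k\exp(-|k|^3)\,|w_k|^2\,p_k.
\]

This moment map is admissible. On $U_0$, the function $\psi=-\log|se|^2=\varphi-\log|w_0|^2$ is an exhaustion, and $u\psi=-2|\mu|^2$ because $se$ is invariant. So forward trajectories in $U_0$ stay in compact sets. Every other point lies in some $D_n$, where the flow is that of a linear action on $\CO^2$. As $\bra p_k,p_0\ket>0$ for all $k$, the function $f$ is proper on $\CO^2$ and has a strict local maximum at the origin. So these trajectories converge in $\CO^2-\{0\}$.

The set $\mu^{-1}(0)$ contains the minimum points of $\psi$. It lies in $U_0$, since $X-U_0$ is the union of the $D_n$ with $n\ne0,-1$, and the second component of $\mu$ does not vanish on these. The invariant monomial sections are $s^{1-j}q^je$ for $j\in\ZZ$, of order $(1-j)n(n+1)/2+j$ along $D_n$. They are holomorphic on $U_0$ for all $j\ge0$, but on $X$ only for $j=0,1$. Therefore
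\[
\dim H^0(X,\OO(L))^G=2,\qquad\dim H^0(X_0,\OO(L_0))=\infty.
\]
\end{ex}

\begin{rmk}
1. Completeness alone does not suffice in Theorem~\ref{CIRCLE}.2. On $\CO^\times$ with a complete invariant metric of finite area, $\mu$ is bounded, yet every weight occurs in $H^0$.\\
2. By (\ref{les}), the exact condition for (\ref{qr}) is the vanishing of $H_Z^*(X,\OO(L))^G$. This can happen with $Z\ne\emptyset$, for instance if a central circle acts trivially on $X$ and non-trivially on $L$. For groups of higher rank, we do not have a necessary and sufficient condition in terms of the flow alone.
\end{rmk}

\begin{thebibliography}{99}
\small
\bibitem{BM} E.\ Bierstone and P.\ D.\ Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, {\it Invent.\ Math.} 128 (1997) 207--302.

\bibitem{Br1} M.\ Braverman, Cohomology of the Mumford quotient, in {\it Quantization of singular symplectic quotients}, Progr.\ Math.\ 198, Birkh\"auser (Basel, 2001), {\tt math/9809146}.

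\bibitem{Br2} M.\ Braverman, Background cohomology and symplectic reduction, {\tt arXiv:2410.05532} (2024).

\bibitem{C} C.\ Conley, {\it Isolated invariant sets and the Morse index}, CBMS Regional Conf.\ Ser.\ Math.\ 38, Amer.\ Math.\ Soc.\ (Providence, 1978).

\bibitem{GS} V.\ Guillemin and S.\ Sternberg, Geometric quantization and multiplicities of group representations, {\it Invent.\ Math.} 67 (1982) 515--538.

\bibitem{HL} D.\ Halpern-Leistner, The derived category of a GIT quotient, {\it J.\ Amer.\ Math.\ Soc.} 28 (2015) 871--912.

\bibitem{HHL} P.\ Heinzner, A.\ Huckleberry and F.\ Loose, K\"ahlerian extensions of the symplectic reduction, {\it J.\ Reine Angew.\ Math.} 455 (1994) 123--140.

\bibitem{Ka} H.\ Karcher, Riemannian center of mass and mollifier smoothing, {\it Comm.\ Pure Appl.\ Math.} 30 (1977) 509--541.

\bibitem{KS} M.\ Kashiwara and P.\ Schapira, {\it Sheaves on manifolds}, Springer (Berlin, 1990).

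\bibitem{KN} G.\ Kempf and L.\ Ness, The length of vectors in representation spaces, in {\it Algebraic geometry}, Lecture Notes in Math.\ 732, Springer (Berlin, 1979), pp.\ 233--243.

\bibitem{Le} E.\ Lerman, Gradient flow of the norm squared of a moment map, {\it Enseign.\ Math.} 51 (2005) 117--127.

\bibitem{MZ} X.\ Ma and W.\ Zhang, Geometric quantization for proper moment maps: the Vergne conjecture, {\it Acta Math.} 212 (2014) 11--57.

\bibitem{M} L.\ N.\ Mann, Finite orbit structure on locally compact manifolds, {\it Michigan Math.\ J.} 9 (1962) 87--92.

\bibitem{N} R.\ Narasimhan, The Levi problem for complex spaces II, {\it Math.\ Ann.} 146 (1962) 195--216.

\bibitem{P} P.-E.\ Paradan, Formal geometric quantization II, {\it Pacific J.\ Math.} 253 (2011) 169--211.

\bibitem{R} R.\ Richberg, Stetige streng pseudokonvexe Funktionen, {\it Math.\ Ann.} 175 (1968) 257--286.

\bibitem{Sj} R.\ Sjamaar, Holomorphic slices, symplectic reduction and multiplicities of representations, {\it Ann.\ of Math.} 141 (1995) 87--129.

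\bibitem{T} C.\ Teleman, The quantization conjecture revisited, {\it Ann.\ of Math.} 152 (2000) 1--43.

\bibitem{TZ} Y.\ Tian and W.\ Zhang, An analytic proof of the geometric quantization conjecture of Guillemin--Sternberg, {\it Invent.\ Math.} 132 (1998) 229--259.

\bibitem{Wu} S.\ Wu, A note on higher cohomology groups of K\"ahler quotients, {\tt math.SG/9809192} (1998).

\bibitem{Z} W.\ Zhang, Holomorphic quantization formula in singular reduction, {\it Commun.\ Contemp.\ Math.} 1 (1999) 281--293.
\end{thebibliography}

\end{document}
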